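\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bK}{\mathbf{K}}

\begin{document}

\title{Einstein Yang-Mills Higgs dark energy: its fate and a sub-Planckian realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It was argued in arXiv:1901.04624, and later for an anisotropic universe, that the Yang-Mills Higgs interaction holds the Higgs field on the slope of its potential and so produces an eternal accelerated expansion. We prove that this cannot happen, and we find the regime in which the interaction does sustain dark energy. For every compact gauge group, every Higgs representation and every Bianchi type except IX, either the Higgs field tends to the symmetric point, or it tends to its vacuum and the scale factor grows at most linearly. For the SU(2) cosmic triad the first case has measure zero, and almost every solution ends with $a\propto t^{2/3}$. We then prove, for the nonlinear triad equations, that the oscillating gauge field locks an arbitrarily sub-Planckian Higgs field at the symmetric point, starting from an open set of initial conditions. The expansion is that of $\Lambda$CDM with dark radiation, up to a sharp release time fixed by a Lam\'e eigenvalue. This regime does not need the gauge coupling of order $10^{-75}$ of the original scenario. All the results concern classical homogeneous fields.
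\end{abstract}

\maketitle

\section{Introduction}

The late accelerated expansion of the Universe would be less puzzling if ordinary gauge and Higgs fields, minimally coupled to Einstein gravity, could produce it. Rinaldi proposed such a scenario in Refs.~\cite{R1,R2}. \'Alvarez, Orjuela-Quintana, Rodr\'iguez and Valenzuela-Toledo \cite{AORV} identified its consistent isotropic configuration for an SU(2) doublet. From a linear stability analysis and a numerical solution, they concluded that the gauge field holds the Higgs field at a non-vanishing value away from the minimum, so that the acceleration never ends. The same conclusion was reached for a triplet in a Bianchi I universe \cite{OAVR}, and the doublet model was compared with data in Ref.~\cite{Adak}. More recently, Frasca, Ghoshal and Rinaldi \cite{FGR} used a multiple-scale approximation with a nearly constant Hubble parameter. They found that the Higgs field relaxes to its vacuum, and argued that acceleration is nevertheless generic.

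Rigorous late-time results exist for simpler systems: a cosmological constant \cite{Wald}, a neutral scalar field \cite{Ren1,Ren2}, and an isotropic Yang-Mills field with a fixed mass \cite{ABM}. We borrow their use of the monotonicity of the Hubble parameter and of averaging, but they do not cover a dynamical charged Higgs field. It is also known that a scalar field can be kept on top of its potential by an oscillating partner \cite{DK,AD} or by a thermal bath \cite{HP}. The closest work is that of Friedan \cite{Friedan}, who observed that an oscillating SU(2) field does this to the Standard Model Higgs field in a closed universe. His criterion is the time average of the quadratic action, and for Standard Model couplings the instability arrives before any acceleration.

This paper settles the fate of the homogeneous model and supplies a working replacement for the mechanism of Ref.~\cite{AORV}. Section~\ref{general} classifies the final states without any ansatz for the gauge field. Section~\ref{eom} presents the triad equations and locates the flaw in the earlier analysis, and Section~\ref{dyn} obtains the true attractor. In Section~\ref{lock} we turn the locking idea into a nonlinear theorem, with gravitational backreaction and the exact threshold. Sections~\ref{obs} and \ref{part} discuss observations and particle physics, and Section~\ref{concl} concludes. We set the reduced Planck mass $m_P$ to one.

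\section{Limits of the Yang-Mills Higgs interaction}\label{general}

We consider the action
\begin{equation}
S=\int d^4x\sqrt{-g}\Big[\frac R2-\frac14F^a_{\mu\nu}F_a^{\mu\nu}-(D^\mu\Phi)^\dagger D_\mu\Phi-V+\mathcal L_o\Big],\qquad V=\frac\lambda4(s-\Phi_0^2)^2,\qquad s\equiv\Phi^\dagger\Phi,
\end{equation}
with $\lambda,\Phi_0>0$, and we write $V_0=\lambda\Phi_0^4/4=3H_*^2$. In this section the gauge group is any compact group, and $\Phi$ is in any unitary or real orthogonal representation.

The space-time is of any Bianchi type except IX, so its spatial curvature satisfies ${}^{(3)}\!R\le0$ \cite{Wald}. The fields are homogeneous up to gauge transformations. The time $t$ is proper time along the unit normal $n$ to the homogeneous slices, $a^3$ is the volume factor, and $H=\dot a/a$. The other matter, $\mathcal L_o$, couples only to gravity, and its density and mean pressure obey $\rho_o\ge0$ and $-\rho_o/3\le p_o\le\rho_o$. We consider solutions defined for all $t\ge t_1$ with $H(t_1)>0$.

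Let $\rho_{\rm YM}\ge0$ be the Yang-Mills energy density, $K=|D_n\Phi|^2$, and $G=\sum_i|D_i\Phi|^2$ in an orthonormal spatial frame. The density and mean pressure of the fields are
\begin{equation}
\rho_F=\rho_{\rm YM}+K+G+V,\qquad p_F=\tfrac13\rho_{\rm YM}+K-\tfrac13G-V .
\end{equation}
We need only three gauge-invariant equations:
\begin{align}
3H^2&=\rho_F+\rho_o+\sigma^2-\tfrac12{}^{(3)}\!R,\label{fr}\\
-\dot H&=H^2+\tfrac13(\rho_{\rm YM}+2K-V+2\sigma^2)+\tfrac16(\rho_o+3p_o),\label{ray}\\
\ddot s+3H\dot s&=2(K-G)-\lambda s(s-\Phi_0^2),\label{seq}
\end{align}
where $\sigma^2\ge0$ is the shear scalar. The last one follows by contracting the Higgs equation with $\Phi^\dagger$. The Cauchy-Schwarz inequality gives $\dot s^2\le4sK$. Eqs.~(\ref{fr}) and (\ref{ray}) imply
\begin{equation}
3H^2\ \ge\ -\dot H\ \ge\ H^2+\tfrac13(2K-V)\ \ge\ K+\tfrac13G .\label{mono}
\end{equation}
Thus $H$ stays positive and does not increase, $s$ and $\dot s$ are bounded, and $\int_{t_1}^\infty(K+G/3)\,dt\le H_1$. Subscripts 1 and 2 will denote values at $t_1$ and $t_2$.

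The key step is to control $V$ by $K$ and $G$. We define
\begin{equation}
u=\frac{s-\Phi_0^2}{s+\Phi_0^2},\qquad \theta=\frac{s}{s+\Phi_0^2},\qquad I=\int_{\Phi_0^2}^s u\,ds .
\end{equation}
These satisfy $|u|\le1$, $0\le I\le|s-\Phi_0^2|$, and $\dot s^2\,du/ds\le2(1-u^2)K\le2K$. Multiplying Eq.~(\ref{seq}) by $u$, we obtain
\begin{equation}
\frac{d}{dt}(u\dot s)+3Hu\dot s\le2K+2u(K-G)-4\theta V.\label{vir}
\end{equation}
Since $Hu\dot s=H\dot I\ge d(HI)/dt$, integration gives
\begin{equation}
4\int_{t_1}^{t_2}\theta V\,dt\le\int_{t_1}^{t_2}(4K+2G)\,dt+|u\dot s|_1+|u\dot s|_2+3H_1|s_1-\Phi_0^2| .\label{master}
\end{equation}
The right-hand side is bounded as $t_2\to\infty$. The function $\theta V\ge0$ is therefore integrable. Its derivative is bounded, so it tends to zero. By continuity, either $s\to0$ or $s\to\Phi_0^2$. Moreover, $0\le H^2-V/3\le-\dot H$, so $H^2-V/3$ is integrable. It has a limit, which must then vanish. Hence $H\to H_*$ in the first case and $H\to0$ in the second.

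In the second case Eq.~(\ref{fr}) gives $u,\dot s=O(H)$ and $\theta=1/2+O(H)$. Eq.~(\ref{vir}) becomes $d(u\dot s)/dt\le2K-2V+O(H^3)$. Together with Eq.~(\ref{mono}), this shows that $\tilde H\equiv H+u\dot s/6=H+O(H^2)$ obeys
\begin{equation}
\frac{d\tilde H}{dt}\le-H^2+O(H^3),\qquad\text{and so}\qquad\int_t^\infty H^2dt'\le3H(t),\label{H2}
\end{equation}
once $H$ is below a threshold that depends only on $\lambda$ and $\Phi_0$. It follows that $d\ln(a\tilde H)/dt\le O(H^2)$, which is integrable, so $\dot a=aH$ is bounded. We have proved the following.

\medskip\noindent{\bf Result 1.} {\em Exactly one of two things happens as $t\to\infty$:
\begin{itemize}
\item[(i)] $\Phi\to0$ and $H\to H_*$;
\item[(ii)] $|\Phi|\to\Phi_0$, $H\to0$ and $a=O(t)$.
\end{itemize}
In both cases $u\dot s\to0$, and the time spent on the slope of the potential is limited by}
\begin{equation}
4\int_{t_1}^\infty\theta V\,dt\le6H_1+|\dot s_1|+3H_1|s_1-\Phi_0^2| .\label{life}
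\end{equation}

This excludes the final states described in Refs.~\cite{AORV,OAVR}. The growth rate in (ii) is optimal, since the Milne universe attains it.

Eq.~(\ref{master}) also constrains the present epoch. Let $\langle\cdot\rangle$ be the average over one Hubble time, $t_2-t_1=1/H_1$. Suppose that $\theta\ge\theta_0$ and $|\Phi|,\Phi_0\le L$ in this interval. We have $4K+2G\le3(\rho_F+p_F)$, $\rho_F-V\le\frac32(\rho_F+p_F)$ and $|\dot s|\le2\sqrt3LH_1$. Therefore
\begin{equation}
(3+6\theta_0)\langle\rho_F+p_F\rangle\ge4\theta_0\langle\rho_F\rangle-(4\sqrt3L+3L^2)H_1^2 .\label{nogo}
\end{equation}
For example, if $|\Phi|\ge\Phi_0$ and $\langle\rho_F\rangle$ is comparable to $H_1^2$, then $\langle p_F\rangle/\langle\rho_F\rangle\ge-2/3-O(L)$. More generally, {\em a strongly sub-Planckian Higgs field can imitate a cosmological constant only if it visits the region $|\Phi|\ll\Phi_0$}, whatever the gauge field does. Section~\ref{lock} realizes this remaining possibility.

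\section{Equations of motion}\label{eom}

From now on we use the configuration of Ref.~\cite{AORV}: a flat isotropic metric, an SU(2) triad $A^a_i=f\delta^a_i$ with coupling $\gamma>0$, and a doublet $\Phi=(\phi,0)^T$ with $\phi$ real. The other matter consists of radiation and dust, with $\rho_r=V_0c_r/a^4$, $\rho_m=V_0c_m/a^3$ and constants $c_r,c_m\ge0$. In terms of $\psi=f/a$ and $E=\dot f/a$, the equations are\footnote{Ref.~\cite{AORV} prints $dV/d\phi$ in the Higgs equation. Its action and Friedmann equations require $\frac12dV/d\phi$, which we use.}
\begin{align}
&\dot\psi=E-H\psi,\qquad \dot E=-2HE-2\gamma^2\psi^3-\tfrac12\gamma^2\phi^2\psi,\label{geq}\\
&\ddot\phi+3H\dot\phi+\tfrac34\gamma^2\psi^2\phi+\tfrac12\lambda\phi(\phi^2-\Phi_0^2)=0,\label{heq}\\
&3H^2=\rho_F+\rho_r+\rho_m,\qquad\rho_{\rm YM}=\tfrac32(E^2+\gamma^2\psi^4),\qquad K=\dot\phi^2,\qquad G=\tfrac34\gamma^2\psi^2\phi^2 .
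\end{align}
Since $H$ does not increase, $\psi,E,\phi,\dot\phi$ stay bounded, and every expanding solution exists for all future times. The masses in the vacuum are $m_\phi^2=\lambda\Phi_0^2$ and $m_A^2=\gamma^2\Phi_0^2/2$. The parameter $\alpha$ of Ref.~\cite{AORV} is thus a mass ratio:
\begin{equation}
\alpha\equiv\sqrt{\frac{\lambda}{2\gamma^2}}=\frac{m_\phi}{2m_A}.
\end{equation}

We can now see why the dark energy critical point of Ref.~\cite{AORV} is misleading. In the variables of that work, $w=\gamma\psi\phi/2H$ and $l=\sqrt2/\psi$ both vanish there, with eigenvalues $-1$ and $+1$. The force from the potential is proportional to $wl=\gamma\phi/(\sqrt2H)$. Linearization discards this product although it does not decay.

The numerical solution could not reveal the problem. Taken literally, its stated present-day data give $\phi=0.02$ and $|\phi^2-\Phi_0^2|\simeq2.9\times10^{14}$. This is a field near the top of a potential with $\Phi_0\simeq1.7\times10^7m_P$, which rolls away at a relative rate of only about $2/\Phi_0^2$ per e-fold.

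\section{Dynamical system analysis}\label{dyn}

The equations form an autonomous system for $(\psi,E,\phi,\dot\phi,1/a)$, with initial data given at a fixed value of $a$. We examine the two final states of Result 1 in turn.

\begin{itemize}
\item {\it Symmetric final state.} Here $3H^2-V\to0$, so the solution converges to the critical point where all five variables vanish. The system is smooth near this point, and its eigenvalues are
\begin{equation}
-H_*,\qquad-H_*,\qquad-2H_*,\qquad\tfrac12\Big(-3H_*\pm\sqrt{9H_*^2+2\lambda\Phi_0^2}\Big).
\end{equation}
Exactly one is positive and none vanishes. By the stable manifold theorem, these solutions fill an immersed hypersurface. The flow is transverse to the slices of constant $a$, so their initial data have measure zero. The remaining data form an open set, since they are those for which $H<H_*$ at some time.

\item {\it Broken final state.} By symmetry we may assume $h\equiv\phi-\Phi_0\to0$. We discard the exact vacuum, so $\rho_F>0$ at all times. Then $h,\dot h,\psi,E$ are $O(\sqrt{\rho_F})$, and $\rho_F\le3H^2$. For $Q=h\dot h+\psi E/2$, Eqs.~(\ref{geq}) and (\ref{heq}) give
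\begin{equation}
\dot Q=\dot h^2-m_\phi^2h^2+\tfrac12(E^2-m_A^2\psi^2)+O(H\rho_F)=p_F+O(H\rho_F).
\end{equation}
Using $d(a^3\rho_F)/dt=-3Ha^3p_F$ and $Q=O(\rho_F)$, we find
\begin{equation}
\frac d{dt}\ln\big[a^3(\rho_F+3HQ)\big]=O(H^2).
\end{equation}
By Eq.~(\ref{H2}), $a^3\rho_F$ tends to a constant $C_F>0$. Hence $3H^2a^3\to C\equiv C_F+V_0c_m$.
\end{itemize}

It remains to find how the two fields share this energy. Let $x=(\dot h^2+m_\phi^2h^2)/\rho_F$ be the Higgs share. Its behaviour is derived in Appendix~\ref{avg}, which completes the proof of the next statement.

\medskip\noindent{\bf Result 2.} {\em For an open set of initial data of full measure,
\begin{equation}
\frac{a^3}{t^2}\to\frac{3C}4,\qquad tH\to\frac23,\qquad\frac{\rho_F}{3H^2}\to\Omega_F\equiv\frac{C_F}C>0 .
\end{equation}
If $\alpha\neq1$, the share $x$ converges. If $\alpha=1$, every late-time limit of $x$, as a function of $N=\ln a$, solves
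\begin{equation}
\Big(\frac{dx}{dN}\Big)^2=\frac{3\Omega_F}{4\Phi_0^2}\big[x(1-x)^2-j^2\big],\label{res}
\end{equation}
where $j$ is a constant determined by the solution. On a non-empty open set of data, $0<j^2<4/27$, and $x$ oscillates forever between the two roots of the bracket in $(0,1)$.}

\medskip
The Yang-Mills Higgs sector therefore ends as pressureless matter on average. The value $\alpha=1$ adopted in Ref.~\cite{AORV} is the resonance $m_\phi=2m_A$, the only case in which the energy shares can fail to settle.

\section{Analytical solution for a sub-Planckian Higgs field}\label{lock}

We now take $\epsilon\equiv\Phi_0/m_P\ll1$. The tachyonic mass at the origin is $\mu=\sqrt{\lambda/2}\,\Phi_0=\sqrt6H_*/\epsilon$. Without the gauge field, staying there for a Hubble time would require an initial displacement exponentially small in $1/\epsilon$.

As in conformal preheating \cite{GKLS}, we use the time $d\tau=\mu\,dt/a$, with derivatives denoted by a prime, and the variables
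\begin{equation}
F=\frac{\sqrt2\gamma f}\mu,\qquad\chi=\frac{a\phi}{\Phi_0},\qquad\Pi=\chi'-\frac{a'}a\chi,\qquad\cA^4=2F'^2+F^4,\qquad\cR^2=\chi^2+\Pi^2 .
\end{equation}
Here $\cA$ and $\cR$ measure the gauge and Higgs amplitudes. The equations of Section~\ref{eom} become, without approximation,
\begin{align}
&F''+F^3=-\frac{\chi^2F}{2\alpha^2},\qquad\chi''+\Big(\frac38F^2+\chi^2-a^2-\frac{a''}a\Big)\chi=0,\label{conf}\\
&a'^2=\frac{\epsilon^2}6\frac{a^4H^2}{H_*^2}=\frac{\epsilon^2}6\Big[(a^2-\chi^2)^2+\frac34\alpha^2\cA^4+2\Pi^2+\frac34F^2\chi^2+c_r+c_ma\Big],\label{a1}\\
&\frac{a''}a=\frac{\epsilon^2}{12a^2}\Big[4(a^2-\chi^2)^2-4\Pi^2+\frac32F^2\chi^2+c_ma\Big].\label{a2}
\end{align}
The first four terms in the bracket of Eq.~(\ref{a1}) are $a^4/V_0$ times $V$, $\rho_{\rm YM}$, $K$ and $G$. Rescaling the comoving coordinates multiplies $a$ and $\cA$ by the same factor, so taking $\cA\simeq1$ initially only fixes the normalization of $a$.

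For $\chi=0$ and $\cA=1$, the gauge field is $F=\cn\vartheta$ with $\vartheta'=1$. The modulus is $1/\sqrt2$ and the quarter period is $\bK=1.85407\ldots$ Freezing $a^2=\nu$ in the linearized Higgs equation gives the Lam\'e equation
\begin{equation}
\frac{d^2\chi}{d\vartheta^2}+\Big(\frac38\cn^2\vartheta-\nu\Big)\chi=0 .\label{lame}
\end{equation}
Let $\cM(\nu)$ be its transfer matrix from $\vartheta=0$ to $2\bK$; it has unit determinant. Appendix~\ref{band} shows that there is a number $\nu_c$ such that
\begin{equation}
|\operatorname{tr}\cM|<2\ \text{ for }\ 0\le\nu<\nu_c,\qquad\operatorname{tr}\cM>2\ \text{ for }\ \nu>\nu_c,\qquad0.171<\nu_c<0.185 .\label{floq}
\end{equation}
The doublet thus crosses no resonance band before $a_c\equiv\sqrt{\nu_c}$. This allows us to control the full system.

\medskip\noindent{\bf Result 3.} {\em Fix $\alpha>0$, $c_r,c_m\ge0$ and $0<\kappa<1/2$. There are positive constants $\epsilon_0,c_1,c_2,\delta$, depending only on these numbers, with the following property. Let $\epsilon<\epsilon_0$ and $\epsilon\le a_i\le a_c/2$, and take initial data at $a=a_i$ in
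\begin{equation}
\mathcal D=\{(F,F',\chi,\Pi):\ |\cA-1|<\epsilon,\ \ \cR<c_1\sqrt\epsilon\}.
\end{equation}
\begin{itemize}
\item[(a)] For all these data and all $a_i\le a\le(1-\kappa)a_c$, we have $\cR\le\sqrt\epsilon$ and
\begin{equation}
\frac{H^2}{H_*^2}=\Big[1+\frac{c_m}{a^3}+\frac{c_r+\frac34\alpha^2}{a^4}\Big]\big(1+O(\epsilon)\big),\qquad\frac{p_F}{V_0}=-1+\frac{\frac14\alpha^2+O(\epsilon)}{a^4}.\label{lcdm}
\end{equation}
\item[(b)] Except for a fraction at most $e^{-c_2/\epsilon}$ of the volume of $\mathcal D$, the amplitude $\cR$ exceeds $\delta$ at some $a\le(1+\kappa)a_c$.
\end{itemize}}

The Higgs field need not start near the top. For $a_i=\epsilon$, the set $\mathcal D$ contains fields at rest with any $|\phi|<c_1\sqrt{\Phi_0m_P}$. For small $\epsilon$ this range extends far beyond the vacuum value $\Phi_0$.

\subsection{One oscillation of the gauge field}

Consider a solution that starts in $\mathcal D$, during an initial interval in which $a\le1$, $1/2\le\cA\le2$ and $\cR\le\varrho$, for some $\varrho\le1$. All the constants below are independent of $\epsilon$, $\varrho$ and $a_i$.

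By Eq.~(\ref{a1}), $a'/\epsilon$ lies between two positive constants. Since $a\ge\epsilon$, the ratio $a'/a$ is bounded, so the norm of $y=(\chi,\chi')$ is comparable to $\cR$. Eq.~(\ref{a2}) gives
\begin{equation}
\frac{a''}a=O\Big(\epsilon+\frac{\epsilon^2\varrho^2}{a^2}\Big)=O(\epsilon+\varrho^2),\qquad\int\Big|\frac{a''}a\Big|d\tau=O\Big(\int_\epsilon^1\Big(1+\frac\epsilon{a^2}\Big)da\Big)=O(1).\label{small}
\end{equation}
From Eq.~(\ref{conf}) we have the exact identity
\begin{equation}
\Big[\frac34\alpha^2\cA^4+2\chi'^2+\frac34F^2\chi^2+\chi^4-2a^2\chi^2\Big]'=4\frac{a''}a\chi\chi'-4aa'\chi^2 .
\end{equation}
Its right-hand side integrates to $O(\varrho^2)$. Therefore
\begin{equation}
\cA=1+O(\epsilon+\varrho^2),\label{amp}
\end{equation}
and the condition $1/2\le\cA\le2$ holds automatically when $\epsilon$ and $\varrho$ are small.

Define the phase $\vartheta$ by $F=\cA\cn\vartheta$ and $F'=\cA^2\,d\cn\vartheta/d\vartheta$. Then
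\begin{equation}
\vartheta'=\cA+\frac{\chi^2\cn^2\vartheta}{2\alpha^2\cA}=1+O(\epsilon+\varrho^2).
\end{equation}
Along the given solution, the Higgs equation is a homogeneous linear equation for $y(\vartheta)$. Its coefficients differ by $O(\epsilon+\varrho^2)$ from those of Eq.~(\ref{lame}) with $\nu=a^2$. Let $a_n$ and $y_n$ be the values at $\vartheta=2n\bK$. Then $a_{n+1}-a_n$ is comparable to $\epsilon$, and Gronwall's inequality gives
\begin{equation}
y_{n+1}=\big[\cM(a_n^2)+O(\epsilon+\varrho^2)\big]y_n .\label{map}
\end{equation}
Within one step, $|y|$ changes by at most a bounded factor.

\subsection{The locked period}

For $0\le\nu\le(1-\kappa)^2\nu_c$, define $q_\nu(y)=|\det(y,\cM(\nu)y)|$. The quadratic form inside the bars has discriminant $(\operatorname{tr}\cM)^2-4<0$. Hence $q_\nu$ is smooth in $\nu$ and uniformly comparable to $|y|^2$. It is also invariant under $\cM(\nu)$, because $\det\cM=1$.

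As long as $\cR\le\sqrt\epsilon$, Eq.~(\ref{map}) with $\varrho=\sqrt\epsilon$ gives
\begin{equation}
q_{a_{n+1}^2}(y_{n+1})\le\big(1+O(\epsilon)\big)\,q_{a_n^2}(y_n).
\end{equation}
There are $O(1/\epsilon)$ steps, so $\cR\le C_1\cR(a_i)$ for a constant $C_1\ge1$. With $c_1=1/(2C_1)$ we get $\cR\le\sqrt\epsilon/2$. By continuity, the assumed bound cannot fail before $a=(1-\kappa)a_c$. Inserting this bound and Eq.~(\ref{amp}) into the terms of Eq.~(\ref{a1}) yields Eq.~(\ref{lcdm}). This proves (a).

\subsection{The release}

Suppose that $\cR\le\delta$ up to $a=(1+\kappa)a_c$. For $(1+\kappa/2)a_c\le a\le(1+\kappa)a_c$, the matrix $\cM(a^2)$ has eigenvalues $\zeta^{\pm1}$ with $\zeta\ge\zeta_0>1$, and a smooth eigenbasis. In this basis Eq.~(\ref{map}) reads
\begin{equation}
\xi_{n+1}=\big[\operatorname{diag}(\zeta_n,\zeta_n^{-1})+O(\epsilon+\delta^2)\big]\xi_n,\qquad\xi=(\xi^+,\xi^-).
\end{equation}
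Choose $\delta$ and $\epsilon_0$ small. If $|\xi^+|\ge|\xi^-|$ at one step, the same holds at the next, and $|\xi^+|$ grows by a factor of at least $(1+\zeta_0)/2$. If $|\xi^-|\ge|\xi^+|$, the analogous statement holds for $\xi^-$ backwards in time. On each side of $\bar a=(1+3\kappa/4)a_c$ the number of steps is comparable to $1/\epsilon$. The bound $\cR\le\delta$ therefore forces $\cR(\bar a)=O(e^{-c/\epsilon})$ for some $c>0$. Since also $\cA\le2$, these solutions occupy a volume $O(e^{-2c/\epsilon})$ at $a=\bar a$.

This volume does not depend on the slice; it is the canonical measure of Ref.~\cite{GHS}. Indeed, Eqs.~(\ref{geq}) and (\ref{heq}) are Hamilton's equations in $t$, with momenta $p_f=3a\dot f$ and $p_\phi=2a^3\dot\phi$ and Hamiltonian $3a^3H^2$. They are then Hamilton's equations in $N$ with Hamiltonian $6a^3H$. Liouville's theorem applies, and $dF\,dF'\,d\chi\,d\Pi$ is a constant multiple of $df\,dp_f\,d\phi\,dp_\phi$. The volume of $\mathcal D$ is comparable to $\epsilon^2$, so (b) follows.

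\subsection{Global evolution}

By Eq.~(\ref{lcdm}), the locked fields act as a cosmological constant $V_0$ plus radiation. Up to $O(\epsilon)$, the expansion accelerates when $a^4>c_ma/2+c_r+3\alpha^2/4$. If the right-hand side is well below $\nu_c^2$ at $a=a_c$, a dark energy dominated period precedes the release. For $c_r=c_m=0$ and early enough $a_i$, its length in the limit $\epsilon\to0$ is
\begin{equation}
\Delta N=\frac12\ln\frac{2\nu_c}{\sqrt3\,\alpha}.
\end{equation}
This is positive only for $\alpha\lesssim0.2$, and it is arbitrarily large for small $\alpha$. We do not describe the strongly nonlinear stage just after the release. Result 2 shows that almost all of these solutions end with $a\propto t^{2/3}$.

\section{Observational signatures}\label{obs}

Before the release, the background agrees with $\Lambda$CDM with extra radiation, to relative accuracy $O(\Phi_0/m_P)$. The amount of this radiation fixes the end of the locked period. Let $a_0$ be the present scale factor, and let $\Omega_{\rm YM}$ and $\Omega_\Lambda$ be the present density parameters of $\rho_{\rm YM}$ and $V_0$. Since $\rho_{\rm YM}/V_0\simeq3\alpha^2/(4a^4)$,
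\begin{equation}
\Big(\frac{a_c}{a_0}\Big)^4\simeq\frac{4\nu_c^2}{3\alpha^2}\frac{\Omega_{\rm YM}}{\Omega_\Lambda}\simeq7.5\times10^{-7}\,\frac{\Delta N_{\rm eff}}{\alpha^2}.\label{end}
\end{equation}
We have used $\nu_c\simeq0.18$, $\Omega_\Lambda\simeq0.69$ and $\Omega_{\rm YM}\simeq1.2\times10^{-5}\Delta N_{\rm eff}$, where $\Delta N_{\rm eff}$ is the equivalent number of extra neutrino species. Locking today thus requires $\Delta N_{\rm eff}\gtrsim1.3\times10^6\alpha^2$. Applying the bound $\Delta N_{\rm eff}\lesssim0.3$ \cite{Planck} at the background level gives $m_\phi/m_A\lesssim10^{-3}$.

\section{Some implications for particle physics}\label{part}

Ref.~\cite{AORV} obtained $\gamma\sim10^{-75}$ and masses of order $10^{-47}$~eV. In general $\gamma=\sqrt6H_*/(\alpha\epsilon^2)$. At fixed dark energy density and mass ratio, Result 3 therefore becomes more accurate as the gauge coupling grows. For instance, $\alpha=\gamma=10^{-4}$, $V_0=(2.3\ {\rm meV})^4$ and $\Delta N_{\rm eff}=0.1$ correspond to
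\begin{equation}
\Phi_0\simeq27\ {\rm eV},\qquad m_A\simeq2\ {\rm meV},\qquad m_\phi\simeq4\times10^{-7}\ {\rm eV},\qquad\epsilon\simeq10^{-26},\qquad a_c\simeq1.7\,a_0 .
\end{equation}
These numbers are an illustration, since we have not computed $\epsilon_0$.

The smallness of $V_0$ remains an input. Also, Result 3 concerns the triad configuration only. Coherent Yang-Mills fields have inhomogeneous instabilities \cite{BSSS,KLP}, whose rates are set by the oscillation frequency and so greatly exceed $H$ here. Whether the resulting gauge fluctuations keep the Higgs field locked, as a thermal bath can \cite{HP}, must be decided before the scenario can be called realistic. We do not settle that question.

\section{Conclusions}\label{concl}

The Yang-Mills Higgs interaction cannot hold a homogeneous Higgs field on the slope of the Mexican hat potential forever, for any compact gauge group and any Bianchi type other than IX. In the triad model of Ref.~\cite{AORV}, the true attractor is an expansion with $a\propto t^{2/3}$. The interaction can instead hold the field at the symmetric point for a finite time, and Eq.~(\ref{nogo}) shows that a sub-Planckian model must make use of that region. We have proved that this happens for an open set of initial conditions, and we have determined when it ends. The resulting dark energy period needs neither Planckian field values nor masses below the Hubble scale.

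\appendix

\section{Late-time energy exchange}\label{avg}

In the broken final state, define
\begin{equation}
U=a^{3/2}e^{-im_\phi t}(\dot h+im_\phi h),\qquad B=\sqrt{\tfrac32}\,a^{3/2}e^{-im_At}(E+im_A\psi),\qquad Y^2=|U|^2+|B|^2 .
\end{equation}
Then $Y^2=a^3\rho_F(1+O(H))\to C_F$, $a^{-3/2}Y=O(H)$ and $x=|U|^2/Y^2+O(H)$. Eqs.~(\ref{geq}) and (\ref{heq}) give
\begin{align}
\dot U&=-\tfrac32H\bar Ue^{-2im_\phi t}-\frac{3a^{3/2}}{2\Phi_0}e^{-im_\phi t}(m_\phi^2h^2+m_A^2\psi^2)+O(H^2Y),\\
\dot B&=-\tfrac12H\bar Be^{-2im_At}-\frac{\sqrt6\,a^{3/2}}{\Phi_0}e^{-im_At}m_A^2h\psi+O(H^2Y).
\end{align}
Substitute $m_\phi h=a^{-3/2}\operatorname{Im}(Ue^{im_\phi t})$ and $m_A\psi=\sqrt{2/3}\,a^{-3/2}\operatorname{Im}(Be^{im_At})$. Each explicit term then has the form $We^{i\omega t}$, with $W=O(HY)$ and $\dot W=O(H^2Y)$. The only frequencies that can vanish are $\pm(m_\phi-2m_A)$. Each term with $\omega\ne0$ is removed by subtracting $We^{i\omega t}/(i\omega)$ from $U$ or $B$, which is a change of size $O(HY)$. We keep the same names for the corrected variables.

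If $\alpha\ne1$, no explicit term remains. By Eq.~(\ref{H2}), $U$ and $B$ converge, and so does $x$.

If $\alpha=1$, we are left with
\begin{equation}
\dot U=\frac{B^2}{4\Phi_0a^{3/2}}+O(H^2Y),\qquad\dot B=-\frac{U\bar B}{4\Phi_0a^{3/2}}+O(H^2Y).\label{shg}
\end{equation}
The leading terms are the equations of second-harmonic generation \cite{ABDP}; the same resonance between two cosmological scalar fields is considered in Ref.~\cite{Ham}. They conserve $Y$ and $\operatorname{Im}(\bar UB^2)$. Hence $J=\operatorname{Im}(\bar UB^2)/Y^3$ satisfies $\dot J=O(H^2)$. By Eq.~(\ref{H2}) it has a limit $j=J(t)+O(H(t))$, where the constant depends only on the parameters of the action. Consequently $0<j^2<4/27$ on the open set of data with $H$ small enough and $1/27<J^2<3/27$.

Since $a^{3/2}H\to\sqrt{C/3}$, Eq.~(\ref{shg}) is asymptotically autonomous in $N$. By the Arzel\`a-Ascoli theorem, every sequence of late translates of $(U,B)$ has a subsequence that converges locally uniformly to a solution of
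\begin{equation}
\frac{dU}{dN}=kB^2,\qquad\frac{dB}{dN}=-kU\bar B,\qquad k=\frac{\sqrt{3/C}}{4\Phi_0},
\end{equation}
with $Y^2=C_F$ and $J=j$. For such a solution, $dx/dN=2k\operatorname{Re}(\bar UB^2)/C_F$. Squaring gives Eq.~(\ref{res}), and differentiating gives $d^2x/dN^2=2k^2C_F(1-x)(1-3x)$. For $0<j^2<4/27$ the two roots in $(0,1)$ are simple and lie on opposite sides of $1/3$. The motion is therefore periodic between them.

\section{The stability band of the Lam\'e equation}\label{band}

Eq.~(\ref{lame}) is the eigenvalue equation, with eigenvalue $e=-\nu$, of the operator $-d^2/d\vartheta^2-p$. Here $p=\frac38\cn^2\vartheta$ has period $2\bK$. Let $e_0$ and $e_1$ be its lowest periodic and antiperiodic eigenvalues. The oscillation theorem for Hill's equation \cite{MW} states that $e_0<e_1$, that $\operatorname{tr}\cM>2$ for $e<e_0$, and that $|\operatorname{tr}\cM|<2$ for $e_0<e<e_1$. We set $\nu_c=-e_0$. Since $p\le3/8$,
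\begin{equation}
e_1\ge\Big(\frac\pi{2\bK}\Big)^2-\frac38>0.34,
\end{equation}
which gives the two statements about the trace in Eq.~(\ref{floq}).

The number $\nu_c$ is the maximum of $\int(p\eta^2-\eta_\vartheta^2)\,d\vartheta$ over periodic functions with $\int\eta^2d\vartheta=1$. By Legendre's relation, the mean of $p$ is $\bar p=3\pi/(16\bK^2)=0.17135\ldots$ A constant is not an eigenfunction, so $\nu_c>\bar p$. The time-averaged criterion of Ref.~\cite{Friedan} corresponds to $\bar p$, and thus places the release slightly too early.

For the upper bound, write $p-\bar p=dP/d\vartheta$. The function $P$ is $3/4$ of Jacobi's zeta function:
\begin{equation}
P=\frac{3\pi}{4\bK}\sum_{n\ge1}\frac{\sin(n\pi\vartheta/\bK)}{\sinh n\pi},\qquad|P|<0.116 .
\end{equation}
Integration by parts gives
\begin{equation}
\int(p\eta^2-\eta_\vartheta^2)\,d\vartheta=\bar p-\int(2P\eta\eta_\vartheta+\eta_\vartheta^2)\,d\vartheta\le\bar p+\max P^2<0.185 .
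\end{equation}

\end{document}
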